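\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gs}{\Gamma_{\rm s}}
\newcommand{\bv}{\mathbf v}
\newcommand{\sJ}{\mathsf J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Exact large deviation asymptotics]{Exact large deviation asymptotics
for the periodized effective diffusion matrix}
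\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_N$ be the effective diffusion matrix of a random walk on $\bbZ^d$,
$d\geq2$, whose i.i.d.\ uniformly elliptic bond rates have been periodized with
period $2N$. For any ellipticity ratio, we prove that the Laplace transform of
$(2N)^dD_N$ has no zeros in a complex ball independent of $N$, and we find its
asymptotics there. This determines the tail probabilities of the entries of $D_N$
up to a factor $1+o(1)$, uniformly from the central limit scale to small fixed
deviations.
\end{abstract}
\maketitle

\section{Introduction}
Fix $d\geq2$ and $c\geq1$. Attach to the nearest neighbour bonds $(x,x+e_i)$ of
$\bbZ^d$ independent jump rates $\xi_i(x)$ with a common law $\mu_0$ on $[1/c,c]$,
and call $\mu$ their joint law. Let $D$ be the effective diffusion matrix of the
continuous time random walk with these rates. If one keeps only the rates in
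$\{-N,\dots,N-1\}^d$ and repeats them periodically, the diffusion matrix becomes
random. Writing $T_N=\bbZ^d/2N\bbZ^d$ and $n=|T_N|=(2N)^d$, it is given by
\begin{equation}\label{DN}
(D_N(\xi)v,v)=\frac2n\,\min_{f:T_N\to\bbR}\ \sum_{x\in T_N}\sum_{i=1}^d
\xi_i(x)\big(v_i+\nabla_if(x)\big)^2 .
\end{equation}
Caputo and Ioffe \cite[Theorem 1.1]{CI} proved that $\bbE_\mu D_N\to D$ and that,
for some $\nu=\nu(c,d)>0$ and large $N$,
\begin{equation}\label{CIbound}
\mu\big(|D_N^{ij}-\bbE_\mu D_N^{ij}|>N^{-\nu}\big)<{\rm e}^{-N^\nu}.
\end{equation}
We replace this bound by an asymptotic equality. The main step concerns the
Laplace transform
$$
Z_N(z)=\bbE_\mu\exp\big\{n\tr z(D_N-D)\big\},
$$
where $z$ is a complex symmetric $d\times d$ matrix.

\begin{Th}\label{thmA}
There are $z_0>0$ and $C<\infty$, depending only on $c$ and $d$, and holomorphic
functions $\Lambda,\Psi,\Psi_1,\Psi_2,\dots$ on $\{|z|<z_0\}$, such that
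\begin{equation}\label{modphi}
Z_N(z)=\exp\big\{n\Lambda(z)+\Psi_N(z)\big\}\qquad\text{for all $N$ and }|z|<z_0 .
\end{equation}
Moreover $|\Lambda(z)|\leq C|z|^2$, $|\Psi_N(z)|\leq C|z|$, and $\Psi_N\to\Psi$
uniformly.
\end{Th}

For a real symmetric matrix $M$ put $\Lambda_M(s)=\Lambda(sM)$ and
$\sigma^2=\Lambda_M''(0)$. If $\sigma^2>0$ and $t$ is small, the equation
$\Lambda_M'(s)=t$ has a unique small solution $s=s(t)$, and
$I(t)=st-\Lambda_M(s)=t^2/2\sigma^2+O(t^3)$ is analytic. Let
$$
\Theta(x)=\frac{{\rm e}^{x^2/2}}{\sqrt{2\pi}}\int_x^\infty{\rm e}^{-y^2/2}\,dy .
$$

\begin{Th}\label{thmB}
Assume that $\mu_0$ is not a point mass and that $M\neq0$. Then $\sigma^2>0$, and
there is $t_0>0$ such that, as $N\to\infty$,
\begin{equation}\label{exact}
\mu\big(\tr M(D_N-D)>t\big)=(1+o(1))\,
\Theta\Big(s\sqrt{n\Lambda_M''(s)}\Big)\,{\rm e}^{-nI(t)+\Psi(sM)}
\end{equation}
uniformly in $0\leq t\leq t_0$, where $s=s(t)$. In particular, for fixed
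$0<t\leq t_0$,
\begin{equation}\label{BR}
\mu\big(\tr M(D_N-D)>t\big)\sim
\frac{{\rm e}^{\Psi(sM)}}{s\sqrt{2\pi n\Lambda_M''(s)}}\;{\rm e}^{-nI(t)} .
\end{equation}
\end{Th}

Thus $D_N$ obeys the theorems of Cram\'er and of Bahadur and Ranga Rao \cite{BR}
for sums of $n$ independent variables, with the extra factor ${\rm e}^{\Psi}$. No
smoothness or non-lattice condition is imposed on $\mu_0$.

By Cauchy's estimates, for $|M|\leq1$ the $k$-th cumulant of $n\tr M(D_N-D)$ is
$n\Lambda_M^{(k)}(0)+O(C^kk!)$, and $|\Lambda_M^{(k)}(0)|\leq C^kk!$. For $k=1$
this gives $\bbE_\mu D_N-D=O(N^{-d})$. Applying Theorem~\ref{thmB} to $\pm M$, with
$M=(e_i\otimes e_j+e_j\otimes e_i)/2$, we therefore obtain the exact form of
\eqref{CIbound}: for every $0<\nu<d/2$,
$$
\mu\big(|D_N^{ij}-\bbE_\mu D_N^{ij}|>N^{-\nu}\big)\sim
\frac{\sigma N^\nu}{\sqrt{2\pi n}}
\Big({\rm e}^{-nI(N^{-\nu})}+{\rm e}^{-nI(-N^{-\nu})}\Big).
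$$

Let us compare this with the work that followed \cite{CI}. Further tail estimates
were obtained by Boivin \cite{Bo}. Building on \cite{GO}, Gloria, Neukamm and Otto
\cite{GNO} showed that the variance of $D_N$ is $O(N^{-d})$ and that its bias is
$O(N^{-d}\log^dN)$. The leading term of the bias was found for Gaussian continuum
media in \cite{CJOX}. A lower bound on the variance goes back to Wehr \cite{We}.
Central limit theorems are proved in \cite{BSW,Ro,GN,DGO}; Gloria and Nolen
\cite{GN} bound the additive error by $N^{-d/2}\log^dN$. Upper bounds of Gaussian
or nearly Gaussian type for related continuum quantities can be found in
\cite{AKM,AK}. Closest to Theorem~\ref{thmB} is Fischer's moderate deviation
estimate \cite{Fi}, also in the continuum. It bounds the tail from above by a
Gaussian tail plus an error $\exp(-N^{\beta})$, for some $\beta>0$. To our
knowledge, neither a zero-free ball nor asymptotics such as \eqref{BR} have been
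obtained for $D_N$ in dimension $d\geq2$, even for $c$ close to $1$.

Both theorems are local. For Theorem~\ref{thmA} this is unavoidable: if $Z_N(sM)$
had no zeros in arbitrarily large discs, the bound $|Z_N(sM)|\leq{\rm e}^{Cn|s|}$
and the Borel--Carath\'eodory inequality would force $\sigma=0$. We do not
determine the asymptotics for $t>t_0$. There Theorem~\ref{thmA} only gives the
upper bound $C{\rm e}^{-nt^2/C}$, which holds for all $t$. Also, ellipticity cannot
simply be dropped. If $\mu_0$ has an atom at $0$, then $D_N^{11}=0$ with
probability at least ${\rm e}^{-CN^{d-1}}$, which is incompatible with
Theorem~\ref{thmA} when $D\neq0$.
\smallskip

To prove Theorem~\ref{thmA} we write $Z_N$ as the partition function of a gradient
field with a complex tilt, using Grassmann variables to cancel the Gaussian
determinant. Replica representations of this kind are classical in the physics of
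resistor networks \cite{St}. Qualitative homogenization shows that the model is
close to a free field above some large scale. We then run a renormalization group
of the type introduced by Brydges and Yau \cite{BY}. The tuning of the covariance
and the growing field scale follow \cite{ABKM}, the Grassmann norm is a variant of
that in \cite{BS}, and the use of polynomials of the Laplacian to obtain finite
range covariances comes from \cite{Ba}. We use Gaussian $L^\beta$ norms instead of
large field regulators, which allows us to give the argument in full. The passage
from \eqref{modphi} to tail asymptotics is standard, see \cite{FMN}, except for a
bound on the characteristic function away from the origin. We derive that bound
from the dipole interaction between distant bonds.
\smallskip

Section~\ref{sec_gauss} contains the Gaussian representation. Norms are introduced
in Section~\ref{sec_norms}, and Theorem~\ref{thmA} is proved in
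Section~\ref{sec_rg}. Section~\ref{sec_tail} is devoted to Theorem~\ref{thmB}. The
decomposition of the covariance is constructed in the Appendix.

\section{Gaussian representation of the diffusivity}\label{sec_gauss}

\subsection{Corrector fields}
We write $(x,i)$ for the bond $(x,x+e_i)$ and say that it lies in a set $X$ if
$x\in X$. The rates act on vector fields by multiplication. The pairing
$\ip{f,g}=\sum_x(f(x),g(x))$ is bilinear, also for complex fields. Let
$\lambda=\nabla^*\nabla$, and let $\Gamma=\nabla\lambda^{-1}\nabla^*$ be the
orthogonal projection onto gradients. Translation invariant operators are
identified with their Fourier symbols, which are functions of $p\in[-\pi,\pi]^d$,
and $\Gamma(0)=0$. Lattice distances are taken in the supremum norm.

We use three known facts.
\begin{itemize}
\item[(F1)] For $v\in\bbR^d$ there is a stationary, centred, square integrable,
curl-free field $\psi_v$ with $\nabla^*\xi(v+\psi_v)=0$, and
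$Dv=2\bbE_\mu\,\xi(v+\psi_v)$ \cite[Proposition 2.1]{CI}.
\item[(F2)] The gradient $\psi_{N,v}$ of the minimizer in \eqref{DN} converges to
$\psi_v$ in $L^2(\mu)$ at each fixed bond \cite[Proposition 3.1]{CI}.
\item[(F3)] For some $p>2$, the operator
$\Gamma_\xi=\nabla(\nabla^*\xi\nabla)^{-1}\nabla^*$ is bounded on $\ell^p(T_N)$,
on $\ell^2(T_N)$ and on $\ell^{p/(p-1)}(T_N)$, uniformly in $N$ and $\xi$. This is
Meyers' estimate, see \cite[Section 4.1]{CI}.
\end{itemize}
By lattice symmetry $D=2a\,{\rm Id}$ with $a\in[1/c,c]$. Put $b=\xi/a-1$, so that
$c^{-2}\leq1+b\leq c^2$. Solving the quadratic problem \eqref{DN} gives
\begin{equation}\label{DNb}
n\big((D_N-D)v,v\big)=2a\,\ip{v,b(1+\Gamma b)^{-1}v},\qquad v\in\bbC^d .
\end{equation}

\subsection{The short scales}
The proof of Theorem~\ref{thmA} involves parameters
$$
\delta,\quad L,\quad A,\quad R,\quad H,\quad\epsilon,\quad\ell,
$$
which are chosen in this order. The numbers $\delta$ and $\epsilon$ are small and
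the others are large integers. In the end all of them depend only on $c$ and $d$.
Until the end of Section~\ref{sec_rg}, constants $C$ depend only on $c$ and $d$,
while constants $C_*$ may also depend on $L,A,R$. We set $\ell_j=\ell L^j$ and
$L_j=R\ell_j$.

In the Appendix we construct polynomials $\phi_j=\phi_j(\lambda)$ of degree less
than $4d\ell_j$ such that
\begin{equation}\label{phi}
\phi_j(0)=1,\qquad0<\phi_{j+1}\leq\phi_j\leq1,\qquad
C^{-1}\leq(1+\ell_j|p|)^{8d}\phi_j\leq C .
\end{equation}
The operator $\Gs=\Gamma(1-\phi_0)$ has range at most $4d\ell$. For
$Y\subset\bbZ^d$ let
$$
b^Y=b1_Y,\qquad\cT^Y=b^Y(1+\Gs b^Y)^{-1},\qquad\cT=\cT^{\bbZ^d}.
$$
A \emph{grid} is one of the $L_0^d$ translates of the standard partition of
$\bbZ^d$ into cubes of side $L_0$, which we call \emph{tiles}. If $X$ is a union of
finitely many tiles of a grid, we write $|X|$ for their number and set
$$
\cT_X=\sum_{Y\subset X}(-1)^{|X|-|Y|}\cT^Y ,
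$$
where $Y$ runs over unions of tiles. This operator is symmetric, is supported in
$X$, and depends only on the rates in $X$.

\begin{Le}\label{leT}
{\rm(a)} $\|\cT^Y\|\leq C$ and $\phi_0^{1/2}\cT^Y\phi_0^{1/2}\geq-(1-c^{-2})$ on
$\ell^2(\bbZ^d)$. For periodic $\xi$ and $Y$ the same holds on $\ell^2(T_N)$.

{\rm(b)} $\cT_X=0$ unless $X$ is connected, where tiles that touch at a corner
count as adjacent. Moreover,
\begin{equation}\label{TX}
\|\cT_X\|\leq C\,2^{|X|}\exp\{-R(|X|-C)_+/C\},
\end{equation}
and $\cT^Y=\sum_{X\subset Y}\cT_X$ for every union of tiles $Y$, finite or not.

{\rm(c)} Let $Y$ be a fixed finite pattern of tiles, and let $f=f_0(\cdot/L_0)$ and
$g=g_0(\cdot/L_0)$ with $f_0,g_0$ bounded and piecewise continuous. Then
$L_0^{-d}\,\bbE_\mu|\ip{f,\cT^Yg}|\to0$ as $\ell\to\infty$, uniformly in $\mu_0$.
\end{Le}

\begin{proof}
The operator $O=1+\Gs^{1/2}b^Y\Gs^{1/2}$ has spectrum in $[c^{-2},c^2]$, and
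\begin{equation}\label{series}
\cT^Y=b^Y-c^{-2}\sum_{k\geq0}b^Y\Gs^{1/2}(1-c^{-2}O)^k\,\Gs^{1/2}b^Y .
\end{equation}
The series converges geometrically, so $\|\cT^Y\|\leq C$. For real $f$,
$$
\ip{f,\cT^Yf}=\min_y\big\{\|y\|^2+\ip{f+\Gs^{1/2}y,b^Y(f+\Gs^{1/2}y)}\big\}.
$$
If $f=\phi_0^{1/2}w$, then $\|f+\Gs^{1/2}y\|^2\leq\|w\|^2+\|y\|^2$ because
$\phi_0+\Gs\leq1$. Since $b^Y\geq-(1-c^{-2})$, this proves (a).

The kernel of the $k$-th term of \eqref{series} is a sum over paths in $Y$ with at
most $k+1$ steps of length at most $4d\ell$. Only paths which visit every tile of
$X$ survive in $\cT_X$. Such a path exists only if $X$ is connected and
$|X|\leq C(1+k/R)$, which gives \eqref{TX}. The last identity in (b) is M\"obius
inversion for finite $Y$. It passes to the limit by \eqref{series} and \eqref{TX},
as $R$ is large.

For (c) we may assume, by (a) and approximation, that $g=\chi v$, where
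$v\in\bbR^d$, $\chi=\chi_0(\cdot/L_0)$, and $\chi_0$ is smooth with compact support
inside the pattern. The stationary field $\Xi=b(v+\psi_v)$ is a multiple of the
homogenization commutator of \cite{DGO}. By (F1) it is centred and
$\nabla^*\Xi=-\nabla^*\psi_v$. As $\psi_v$ is curl-free, we get
$\Gs\Xi=-(1-\phi_0)\psi_v$. Hence
$$
(1+\Gs b^Y)\,\chi(v+\psi_v)=g+\chi\,\phi_0\psi_v+[\Gs,\chi]\,\Xi .
$$
The last two terms are supported on $O(L_0^d)$ sites. We claim that they tend to
zero in $L^2(\mu)$, uniformly in the site. By ergodicity the spectral measures of
$\psi_v$ and $\Xi$ have no atom at $p=0$. The multiplier $\phi_0$ is bounded and
tends to zero for $p\neq0$. So does $\Gs(p+k/L_0)-\Gs(p)$ for each $k\in\bbR^d$,
and these are the multipliers that appear in the commutator when $\chi_0$ is
written as a Fourier integral. The claim follows by dominated convergence.

Since $(1+\Gs b^Y)^{-1}=1-\Gs\cT^Y$ is bounded, we conclude that
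$\bbE_\mu\|\cT^Yg-\chi\Xi\|^2=o(L_0^d)$. Finally,
$L_0^{-d}\ip{f,\chi\Xi}\to0$ in $L^2(\mu)$ by the ergodic theorem.

To see the uniformity, write the rates as a monotone function of i.i.d.\ uniform
variables. Such functions form a compact subset of $L^1[0,1]$. By the energy
estimate, $a$, $\psi_v$ and $\Xi$ depend continuously on this function. So $\psi_v$
and $\Xi$ range over a compact subset of $L^2$, on which the limits above are
uniform.
\end{proof}

\subsection{The long scales}
Let $\eta$ be a field with values in $\bbC^d\otimes\bbC^{2d}$, that is, a family of
$2d$ complex vector fields. Let $\theta$ be a field of Grassmann generators with
the same components, and let $\sJ$ be the standard symplectic matrix on $\bbC^{2d}$.
By Takagi's factorization we may write
$$
z=-\frac1{4a}\sum_{k=1}^{2d}v_k\otimes v_k,\qquad
\bv=(v_1,\dots,v_{2d}),\qquad|\bv|^2\leq C|z| .
$$
For a symmetric operator $\cT'$ on vector fields put
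$$
Q(\cT')=\tfrac12\ip{\eta+\bv,\cT'(\eta+\bv)}+\tfrac12\ip{\theta,\cT'\sJ\theta}.
$$
A \emph{coupling} is a pair $q=(q^{\rm b},q^{\rm f})$ of complex matrices on
$\bbC^d\otimes\bbC^{2d}$, the first symmetric and the second antisymmetric. We write
$$
q(x)=\tfrac12(\eta(x),q^{\rm b}\eta(x))+\tfrac12(\theta(x),q^{\rm f}\theta(x)).
$$
Covariances also come in pairs, and we omit the superscript in statements that
apply to both members. Let
$$
\cC^{\rm b}=\Gamma\phi_0,\qquad\cC^{\rm f}=\Gamma\phi_0\sJ^{-1},\qquad
\cC_q=(1+\cC q)^{-1}\cC,\qquad\Delta_j=\phi_j-\phi_{j+1}.
$$
The next lemma is proved in the Appendix.

\begin{Le}\label{leC}
For $|q|\leq1/C$ we have $\cC_q=\sum_{j\geq0}\cC_j$. Here $\cC_j$ is translation
invariant, is continuous in $q$, and has range at most $L_{j+1}$. The operator
$\cC^{\rm b}_j$ is symmetric, $\cC_j^{\rm f}$ is antisymmetric, and their symbols
satisfy
$$
|\cC_j^{\rm b}-\Gamma\Delta_j|+|\cC_j^{\rm f}-\Gamma\Delta_j\sJ^{-1}|
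\leq C|q|\Delta_j .
$$
\end{Le}

Write $\cC_j^{\rm b}-\Gamma\Delta_j=O'+iO''$ with real symmetric $O',O''$, and put
$\kappa=C|q|$. Take independent real centred Gaussian fields
$\zeta',\zeta^0,\dots,\zeta^3$ with covariances $\Gamma\Delta_j$,
$\kappa\Delta_j+O'$, $\kappa\Delta_j+O''$, $\kappa\Delta_j$, $\kappa\Delta_j$. Then
$$
\zeta_j=\zeta'+\sum_{k=0}^3{\rm e}^{i\pi k/4}\zeta^k
$$
has range of dependence at most $L_{j+1}$ and satisfies
$\bbE\,\zeta_j\otimes\zeta_j=\cC_j^{\rm b}$. On the torus $\sum_x\zeta_j(x)=0$. We
take the $\zeta_j$ independent, and on the torus we set
$\zeta_{\geq j}=\sum_{k\geq j}\zeta_k$.

We denote by $\bbE_j$ the Gaussian convolution with covariance $\cC_j$. It replaces
$(\eta,\theta)$ by $(\eta+\zeta_j,\theta+\theta')$, averages over $\zeta_j$, and
replaces each monomial in $\theta'$ by the corresponding Pfaffian of
$\cC_j^{\rm f}$. The convolution $\bbE_{\geq j}$ is defined in the same way with
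$\sum_{k\geq j}\cC_k$.

Our norms will be defined through the reference fields
$$
\omega_j=\sqrt{1+\delta}\,\omega_j'+i\sqrt\delta\,\omega_j'',
$$
where $\omega'_j,\omega_j''$ are independent real centred Gaussian fields with
covariance $\phi_j\,{\rm Id}$. The field $\omega_j$ has range of dependence at most
$L_j$. For complex centred Gaussian fields, write $\omega\prec\tilde\omega$ if
$\tilde\omega$ has the law of $\omega$ plus an independent Gaussian field. This
means that their covariances are ordered when $\bbC$ is viewed as $\bbR^2$. For
$|q|\leq\delta/C$ the construction gives, with independent summands,
\begin{equation}\label{dom}
\omega_{j+1}+\zeta_j\prec\omega_j,\qquad\zeta_{\geq j}\prec\omega_j .
\end{equation}
Define exponents by $1/\beta_j=1-\delta2^{-j}$ and $r_j=2^{j+1}/\delta$, for
$j\geq-1$. Then $1/\beta_{j+1}=1/\beta_j+1/r_j$. The following lemma fixes
$\delta$. We write $\#Y$ for the number of sites in $Y$.

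\begin{Le}\label{lestab}
Let $\delta$ be small. Let $\cT'$ be a complex symmetric operator supported in a
finite set $Y$, at distance at most $\delta$ from a real symmetric operator which
obeys the bounds of Lemma~\ref{leT}(a). Then
$$
\Big\|\sup_{\|f\|_\infty\leq\rho}
\big|{\rm e}^{-\ip{\omega_0+f,\cT'(\omega_0+f)}/2}\big|\Big\|_{L^{\beta_{-1}}}
\leq\exp\big\{C(\rho^2+\ell^{-d})\#Y\big\}.
$$
\end{Le}

\begin{proof}
The quantity $-\re\ip{\omega_0+f,\cT'(\omega_0+f)}$ is at most
$$
-\re\ip{\omega_0',\cT'\omega_0'}
+C\sqrt\delta\sum_Y\big(|\omega_0'|^2+|\omega_0''|^2\big)+C\delta^{-1}\rho^2\#Y .
$$
Write $\omega_0',\omega_0''$ as $\phi_0^{1/2}$ applied to white noise. The first two
terms become a quadratic form with eigenvalues at most $1-c^{-2}+C\sqrt\delta$. Its
trace norm is at most $C\ell^{-d}\#Y$, by \eqref{phi}. For small $\delta$, these
eigenvalues multiplied by $\beta_{-1}$ stay below $1-c^{-2}/2$. Gaussian integration
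gives the claim.
\end{proof}

\begin{Pro}\label{prorep}
On $T_N$ let $\cZ_0=\bbE_\mu\exp\{-Q(\cT)+\sum_xq(x)\}$. For $|q|\leq\delta/C$,
\begin{equation}\label{rep}
|Z_N(z)|=\left|\frac{\det(1+\cC^{\rm f}q^{\rm f})}
{\det(1+\cC^{\rm b}q^{\rm b})}\right|^{1/2}
\big|(\bbE_{\geq0}\cZ_0)(0)\big| ,
\end{equation}
where $(0)$ denotes evaluation at $\eta=\theta=0$.
\end{Pro}

\begin{proof}
By \eqref{dom} and Lemma~\ref{lestab}, applied to $\cT-q^{\rm b}$, the Gaussian
integral converges absolutely, uniformly in $\xi$. We may therefore compute it for
fixed $\xi$. We have
$$
1+\cC^{\rm b}_q(\cT-q^{\rm b})=(1+\cC^{\rm b}q^{\rm b})^{-1}(1+\Gamma\phi_0\cT),
\qquad\cT(1+\Gamma\phi_0\cT)^{-1}=b(1+\Gamma b)^{-1}.
$$
Hence the bosonic integral equals $\exp\{-\frac12\ip{\bv,b(1+\Gamma b)^{-1}\bv}\}$
times a square root of $\det(1+\cC^{\rm b}q^{\rm b})/\det(1+\Gamma\phi_0\cT)$.
Likewise the Grassmann integral is a square root of
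$\det(1+\Gamma\phi_0\cT)/\det(1+\cC^{\rm f}q^{\rm f})$. The product of the two roots
is continuous on the connected set of all environments and has a constant square.
It is therefore constant, and \eqref{rep} follows from \eqref{DNb}.
\end{proof}

\section{Polymers and their norms}\label{sec_norms}
In this section we work on $\bbZ^d$, or on $T_N$ with $L_j\leq N/10$ for every
scale $j$ that occurs.

\subsection{Definitions}
A \emph{$j$-polymer} is a finite non-empty set of sites which is connected by steps
of length at most $L_j$. Every finite set splits into such components. Let $|X|_j$
be the least number of cubes of side $L_j$ that cover $X$. A polymer is
\emph{small} if $|X|_j=1$.

For counting purposes only, fix a product partition into boxes with sides between
$L_j/2$ and $L_j$, called \emph{cells}. Let $\bar X$ be the set of cells which meet
$X$, and let $X^+$ be the $L_j$-neighbourhood of $X$. For a $j$-polymer,
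\begin{equation}\label{geom}
|X|_j\leq|\bar X|\leq3^d|X|_j,\qquad|X|_{j+1}\leq\lceil C|X|_j/L\rceil .
\end{equation}
For the last bound, tour a spanning tree of $\bar X$ and cut the tour into pieces
of $L/C$ steps. By the usual lattice animal bound, the polymers which meet a given
cube of side $L_j$ give rise to at most $(C_0/2)^k$ sets $\bar X$ of cardinality
$k$, where $C_0=C_0(d)$. We put $A_1={\rm e}^2C_0A$.

Set $H_j=HL^{j/4}$, $\rho_j=H_jL_j^{-d/2}$ and
$\varrho=\rho_{j+1}/\rho_j=L^{1/4-d/2}$. For complex fields let
$$
\|f\|_j=\rho_j^{-1}\max_{|\alpha|\leq d+1}L_j^{|\alpha|}\|\nabla^\alpha f\|_\infty,
\qquad\|f\|_{j,X}=\min\{\|g\|_j:g=f\text{ on }X\},
$$
and let $\|u\|_j^*=\sup\{|\ip{u,f}|:\|f\|_j\leq1\}$. Then
$\|f\|_j\leq\varrho\|f\|_{j+1}$ and $\|u\|_{j+1}^*\leq\varrho\|u\|_j^*$. A smooth
partition of unity gives
\begin{equation}\label{patch}
\|f\|_{j,X}\leq C\max_{B\in\bar X}\|f\|_{j,B^+}.
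\end{equation}
For $P$ in the Grassmann algebra generated by $\theta|_X$ and $s>0$, define
$$
|P|_{j,s}=\inf\Big\{\sum_m|c_m|\prod_i\big(s\|u_{mi}\|_j^*\big)\ :\
P=\sum_mc_m\prod_i\ip{u_{mi},\theta}\Big\},
$$
where the $u_{mi}$ are supported in $X$. Put $|P|_j=|P|_{j,1}$. These norms are
submultiplicative, are additive over degrees, and do not increase when $X$ is
enlarged.

A \emph{functional on $X$} is an entire function $K$ of $\eta|_X$ with values in the
even part of this algebra. We set
$$
K^*(\eta)=\sup_{\|f\|_j\leq1}|K(\eta+f)|_j,\qquad
\|K\|_{j,\beta}=\|K^*(\omega_j)\|_{L^\beta},\qquad\|K\|_j=\|K\|_{j,\beta_j}.
$$
By independence, $\|KK'\|_{j,\beta}\leq\|K\|_{j,\beta}\|K'\|_{j,\beta}$ for
functionals on sets at distance larger than $L_j$.

A \emph{$j$-activity} is a translation covariant family of functionals $K(X)$ on the
$j$-polymers $X$. Its norm is
$$
\tn K_j=\sup_{B}\sum_{X:\,X\cap B\neq\emptyset}A^{|X|_j}\|K(X)\|_j ,
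$$
where $B$ runs over cubes of side $L_j$. We extend $K$ to all finite sets as the
product over components, with $K(\emptyset)=1$. On the torus we put
$\cZ(K)=\sum_{X\subset T_N}K(X)$. For a coupling $q$, let $[q]$ be the activity
which equals $q(x)$ on $\{x\}$ and vanishes on all other polymers.

\subsection{Basic estimates}
For a cell $B$ let $G_B=1+\|\omega_j\|_{j,B^+}^2$. By \eqref{phi},
\begin{equation}\label{var}
\bbE|\nabla^\alpha\omega_j(x)|^2\leq C\ell_j^{-d-2|\alpha|},\qquad|\alpha|\leq2d+1 .
\end{equation}
A cutoff and Sobolev's inequality give $\bbE\|\omega_j\|^2_{j,B^+}\leq C_*H_j^{-2}$.
By Fernique's theorem,
\begin{equation}\label{fernique}
\bbE\exp\big\{H_j^2\|\omega_j\|_{j,B^+}^2/C_*\big\}\leq2 .
\end{equation}

\begin{Le}\label{leint}
Let $K$ be a functional on $X$, $\beta\geq1$ and $\omega\prec\omega_j$. Then
\begin{equation}\label{shift}
\Big\|\sup_{\|f\|_j\leq1/2}|K(\omega+f)|_j\Big\|_{L^\beta}
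\leq2^{|X|_j}\|K\|_{j,\beta}.
\end{equation}
The right side also bounds $\|\bbE_jK\|_{j+1,\beta}$ and, on the torus,
$|(\bbE_{\geq j}K)(0)|$.
\end{Le}

\begin{proof}
Write $\omega_j=\omega+\tilde\omega$ with independent summands. Anderson's
inequality, \eqref{patch}, the Gaussian correlation inequality for symmetric convex
sets \cite{Roy}, and \eqref{fernique} give, for large $H$,
$$
\bbP\big(\|\tilde\omega\|_{j,X}\leq\tfrac12\big)\geq
\prod_{B\in\bar X}\bbP\big(\|\omega_j\|_{j,B^+}\leq1/C\big)\geq2^{-|X|_j}.
$$
This event is independent of $\omega$, and on it the supremum in \eqref{shift} is at
most $K^*(\omega_j)$. This proves \eqref{shift}.

By \eqref{var} and the Cauchy--Schwarz inequality,
$\|\phi_j^{1/2}y\|_j\leq C_*H_j^{-1}\|y\|_{\ell^2}$. By duality,
$\|\phi_j^{1/2}u\|_{\ell^2}\leq C_*H_j^{-1}\|u\|_j^*$. The symbol of
$\cC_j^{\rm f}$ is bounded by $2\phi_j$, so the Gram--Hadamard inequality yields
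\begin{equation}\label{gram}
\big|{\rm Pf}\big(\ip{u_i,\cC_j^{\rm f}u_k}\big)_{i,k}\big|
\leq\prod_i\big(C_*H_j^{-1}\|u_i\|_j^*\big).
\end{equation}
The same holds for $\sum_{k\geq j}\cC^{\rm f}_k$. For $H\geq C_*/\varrho$ it follows
that every element $P$ of the Grassmann algebra satisfies
\begin{equation}\label{fermi}
|\bbE_jP|_{j+1}\leq|P|_{j,2\varrho}\leq|P|_j .
\end{equation}
The remaining claims now follow from \eqref{dom}, \eqref{shift} and Jensen's
inequality.
\end{proof}

\noindent{\em Remark.} The law of $\omega_{j+1}|_X$ has full support. Hence, if
$\|K\|_{j,\beta}<\infty$, the bound \eqref{shift} with $\omega=\omega_{j+1}+\zeta_j$
controls $\sup_\eta|K(\eta+\zeta_j)|_j$ in $L^\beta$, the supremum being over any
compact set. So $\bbE_jK$ is entire. For $\beta>1$, uniform integrability also shows
that $\bbE_jK$ depends continuously on $(q,K)$, for locally uniform convergence in
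$\eta$, as long as $\|K\|_{j,\beta}$ stays bounded.

\begin{Le}\label{lemayer}
Let $V_i$ be functionals on sets $U_i$ such that
$V_i^*(\omega_j)\leq\epsilon_i\sum_{B\in\bar U_i}G_B$. Let $w_i\geq0$ satisfy
$\sum_{i:B\in\bar U_i}w_i\epsilon_i\leq y\leq1/C$ for every cell $B$. Then, for
every finite set $S$ of cells,
$$
\sum_{(k_i)}\ \Big\|\prod_{i:\,\bar U_i\subset S}\frac{(w_iV_i)^{k_i}}{k_i!}
\Big\|_{j,r_j}\leq{\rm e}^{Cy|S|},
$$
where the sum is over finitely supported families of integers $k_i\geq0$.
\end{Le}

\begin{proof}
Colour the cells with $C$ colours so that the $G_B$ of each colour are independent.
By \eqref{fernique}, $\|G_B\|_{L^s}\leq1+C_*s/H_j^2$. Also $r_j/H_j^2\leq C/H^2$.
For large $H$, H\"older's inequality therefore gives
$$
\Big\|\prod_BG_B^{m_B}\Big\|_{L^{r_j}}\leq\prod_B\|G_B\|_{L^{Cr_jm_B}}^{m_B}
\leq\prod_BC^{m_B}m_B!=\bbE\prod_B(C\mathcal E_B)^{m_B},
$$
where the $\mathcal E_B$ are independent exponential variables of mean one.
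Expanding all products, we bound the sum in the lemma by
$\bbE\exp\{Cy\sum_{B\in S}\mathcal E_B\}=(1-Cy)^{-|S|}$.
\end{proof}

The last estimate is immediate from the definitions of $C_0$ and $A_1$.

\begin{Le}\label{lecount}
Let a $j$-activity $K$ be a sum of terms, each attached to a polymer $U$. Suppose
that for every $S$ the norms $\|\cdot\|_j$ of the terms with $\bar U=S$ add up to at
most $y\,({\rm e}^2/A_1)^{|S|}$. Then $\tn K_j\leq y$.
\end{Le}

\subsection{The local part of an activity}
Let $X$ be small. Let $K^{(k)}(X)$ be the part of $K(X)$ which is homogeneous of
degree $k$ in $(\eta,\theta)$. Apply \eqref{shift} with $\omega=0$, and then
Cauchy's estimate to $w\mapsto K(X;w\eta,w\theta)$. This gives
\begin{equation}\label{taylor}
|K^{(k)}(X;\eta)|_{j,s}\leq2s^k\|K(X)\|_j\qquad\text{if }\|\eta\|_{j,X}\leq s/2 .
\end{equation}
Let $P_x$ replace each field by the constant field equal to its value at $x$. Define
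$$
\Loc K(X)=K^{(0)}(X)+K^{(1)}(X)+\frac1{\#X}\sum_{x\in X}K^{(2)}(X)\circ P_x
$$
for small $X$, and $\Loc K(X)=0$ otherwise. Since $K$ is even in $\theta$, the term
$K^{(1)}$ involves only $\eta$, and $K^{(2)}$ has no mixed terms. We may thus define
a number $E(K)$ and a coupling $\Pi K$ by
$$
E(K)=\sum_{X\ni x\text{ small}}\frac{K^{(0)}(X)}{\#X},\qquad
(\Pi K)(x)=\sum_{X\ni x\text{ small}}\frac{K^{(2)}(X)\circ P_x}{\#X}.
$$
Note that $\Pi[q]=q$. Averaging over $x$ in a cube of side $L_j$ shows that
$\sum_{X\ni x}\|K(X)\|_j/\#X\leq A^{-1}L_j^{-d}\tn K_j$. Together with
\eqref{taylor} and $\rho_j^2L_j^d=H_j^2$, this gives the first two of the bounds
\begin{equation}\label{Pi}
|E(K)|\leq\frac{C\tn K_j}{L_j^d},\qquad|\Pi K|\leq\frac{C_1\tn K_j}{AH_j^2},\qquad
\tn{[q]}_j\leq C_1AH_j^2|q| .
\end{equation}
The third follows from $\|q(x)\|_j\leq C\rho_j^2|q|$. Here $C_1\geq1$ depends only
on $c$ and $d$. We put $\gamma=1/(8C_1^2)$.

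\section{Asymptotics of the Laplace transform}\label{sec_rg}

\subsection{The first scale}
Homogenization provides the small parameter through the following statement.

\begin{Pro}\label{profirst}
There are $\ell$ and $N_0$ with the following property. Let $|\bv|\leq\rho_0$,
$|q|\leq\epsilon/(2C_1AH^2)$ and $N\geq N_0$. Then there are $0$-activities
$K_0=[q]+\cR_0$, one on $T_N$ and one on $\bbZ^d$, with
$\tn{\cR_0}_0\leq\gamma\epsilon$. They are continuous in $q$, they agree on sets of
diameter at most $N/10$, and on the torus $\cZ(K_0)=\cZ_0$.
\end{Pro}

\begin{proof}
{\em Size of the terms.} Averaging Lemma~\ref{leT}(b) over the grids, we get the
translation covariant decomposition $\cT=L_0^{-d}\sum_X\cT_X$. Here $X$ runs over
the finite connected unions of tiles of all grids. On the torus, $X$ is taken
modulo periods, and inclusions and supports refer to its projection.

Let $\pi_X$ be the infimum of $\sum_m\|u_m\|_0^*\|u_m'\|_0^*$ over all
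representations $\cT_X=\sum_mu_m\otimes u_m'$ with $u_m,u'_m$ supported in
$X^+\subset\bbZ^d$. Given a tile $B$, multiply $f$ by a smooth cutoff which equals
$1$ on $B$ and is supported in $B^+$. Expand the product in a Fourier series of
period $4L_0$. Its $k$-th coefficient is at most $C\rho_0(1+|k|)^{-d-1}\|f\|_0$.
Denoting by $e_{B,k}$ the Fourier modes restricted to $B$, we obtain
$$
\pi_X\leq CH^2L_0^{-d}\sum_{B,B'\subset X}\sum_{k,k'}
\frac{|\ip{e_{B,k},\cT_Xe_{B',k'}}|}{(1+|k|)^{d+1}(1+|k'|)^{d+1}} .
$$
Therefore
\begin{equation}\label{piX}
\pi_X\leq CH^2|X|^2\|\cT_X\|,\qquad
\lim_{\ell\to\infty}\bbE_\mu\pi_X=0\quad\text{for each pattern }X .
\end{equation}
The limit follows from Lemma~\ref{leT}(c) and dominated convergence.

{\em Definition of $K_0$.} We shall choose a large $k_0$, then a small $\kappa$, and
then $\ell$. Call a site $x$ \emph{bad} if
$$
L_0^{-d}\sum_{X:\ |X|\leq k_0,\ x\in X^+}\pi_X>\kappa .
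$$
Let $\cB$ be the $(k_0+1)L_0$-neighbourhood of the bad sites. We write
$Q(\cT)-\sum_xq(x)=\sum_iV_i$, with four kinds of terms $V_i$ and supports $U_i$:
\begin{itemize}
\item[(i)] $-q(x)$, with support $\{x\}$;
\item[(ii)] $L_0^{-d}Q(\cT_X)$ for $|X|>k_0$, with support $X^+$;
\item[(iii)] $1_{\{X\not\subset\cB\}}L_0^{-d}Q(\cT_X)$ for $|X|\leq k_0$;
\item[(iv)] $V_Y=1_{\{Y\text{ is a component of }\cB\}}L_0^{-d}
\sum_{X\subset Y,\,|X|\leq k_0}Q(\cT_X)$ for each $0$-polymer $Y$.
\end{itemize}
In (iii) and (iv) the support is the $3k_0L_0$-neighbourhood of $X$ and of $Y$,
respectively. Each $V_i$ depends only on the rates and fields in $U_i$. Define
$$
K_0(U)=\bbE_\mu\sum_{\mathcal I:\ \bigcup_{i\in\mathcal I}U_i=U}\
\prod_{i\in\mathcal I}({\rm e}^{-V_i}-1).
$$
By independence of the rates, this factorizes over the components of $U$. All the
assertions are now clear, except the bound on $\cR_0$.

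Expand the factors of kinds (i)--(iii) in powers of $V_i$, and leave those of kind
(iv) as they are. Let $s=1/(C_*\epsilon)$. Give each factor of kind (i) the weight
$sA_1$, and each other factor the weight $s^2A_1^{|\bar U_i|}$. Every term of
$\cR_0$ with $\bar U=S$ then has weight at least $s^2A_1^{|S|}$. We show below that
the weighted norms of all products supported in $S$ add up, in $\mu$-mean, to at
most ${\rm e}^{2|S|}$. Lemma~\ref{lecount} then gives
$\tn{\cR_0}_0\leq s^{-2}\leq\gamma\epsilon$ for small $\epsilon$. By H\"older's
inequality we may, for fixed $\xi$, use the exponent $r_0$ for kinds (i)--(iii) and
the exponent $\beta_{-1}$ for kind (iv).

{\em Kinds {\rm(i)--(iii)}.} Lemma~\ref{lemayer} applies, with
$\epsilon_i=C|q|\rho_0^2$ for kind (i) and $\epsilon_i=CL_0^{-d}\pi_X$ for the
non-zero terms of kinds (ii) and (iii). Kind (i) contributes at most $CsA_1\epsilon$
to $y$, which is small by the choice of $s$. By \eqref{TX} and \eqref{piX}, kind
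(ii) contributes at most
$$
C_*s^2H^2\sum_{k>k_0}A_1^{Ck}{\rm e}^{-Rk/C}.
$$
We take $R$ so large that this series converges, and then $k_0$ large. If
$|X|\leq k_0$ and $X\not\subset\cB$, then $X^+$ contains no bad site. Hence the sum
of $L_0^{-d}\pi_X$ over all such $X$ which meet a given cell is at most $\kappa$.
So kind (iii) contributes at most $s^2A_1^{Ck_0^d}\kappa$, and we take $\kappa$
small. The three kinds together give at most ${\rm e}^{|S|}$, for every $\xi$.

{\em Kind {\rm(iv)}.} For each grid, $\sum_{X\subset Y}\cT_X=\cT^{Y'}$, where $Y'$
is the union of its tiles contained in $Y$. By \eqref{TX}, omitting the terms with
$|X|>k_0$ changes this operator by at most $\delta$ in norm, if $k_0$ is large. The
bounds of Lemma~\ref{leT}(a) are preserved by averaging over the grids. So
Lemma~\ref{lestab} applies to the bosonic part of $V_Y$, with $\rho=2\rho_0$. By
\eqref{TX} and \eqref{piX}, the Grassmann part has norm at most $C_*H^2|Y|_0$. Thus
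$$
\|{\rm e}^{-V_Y}-1\|_{0,\beta_{-1}}\leq\exp\{C_*H^2|Y|_0\}.
$$
The restrictions of $\omega_0$ to distinct components of $\cB$ are independent, so
these bounds can be multiplied.

Each component lies within distance $(k_0+1)L_0$ of the bad sites it contains, and
bad sites in the same cell belong to the same component. It follows that the
weighted sum over products of kind (iv) is at most $W^{\mathcal N}$. Here
$\mathcal N$ is the number of cells of $S$ which contain a bad site, and $W$ does
not depend on $\ell$. By \eqref{piX} and Markov's inequality, the probability that a
cell contains a bad site tends to zero as $\ell\to\infty$. These events split into
$Ck_0^d$ families of independent events. H\"older's inequality then gives
$\bbE_\mu W^{\mathcal N}\leq{\rm e}^{|S|}$ for large $\ell$.
\end{proof}

\subsection{From one scale to the next}
Given a $j$-activity $K$, let $V=\Loc K-[\Pi K]$ and
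\begin{equation}\label{Kplus}
K^+(U)=\sum_{X,\mathcal Y}\bbE_j\Big(K(X)\prod_{Y\in\mathcal Y}
\big({\rm e}^{-V(Y)}-1\big)\Big).
\end{equation}
The sum is over finite sets $X$ and families $\mathcal Y$ of small $j$-polymers such
that $X\cup\bigcup\mathcal Y=U$. Since $\zeta_j$ and $\cC_j^{\rm f}$ have range at
most $L_{j+1}$, the functional $K^+(U)$ factorizes over the $(j+1)$-components of
$U$. So $K^+$ is a $(j+1)$-activity.

On the torus the quadratic terms of $\sum_YV(Y)$ cancel, by the definition of $\Pi$.
By translation invariance the linear terms add up to a linear function of
$\sum_x\eta(x)$. Consequently
\begin{equation}\label{step}
\bbE_j\cZ(K)={\rm e}^{nE(K)}\cZ(K^+)\qquad\text{whenever }\textstyle\sum_x\eta(x)=0 .
\end{equation}

\begin{Pro}\label{prostep}
If $\tn K_j\leq\epsilon$, then $K^+=[\Pi K]+\cR_{j+1}(K)$ with
$$
\tn{\cR_{j+1}(K)}_{j+1}\leq\gamma\tn K_j .
$$
\end{Pro}

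\begin{proof}
Expand the exponentials in \eqref{Kplus}. The part which is linear in $K$ is
$\bbE_j(K-\Loc K)+\bbE_j[\Pi K]$. We estimate four contributions.

{\em Terms of degree at least two.} A term is $\bbE_j$ applied to a product of
factors $K(X')$, one for each component $X'$ of $X$, and of factors $V(Y)$. Let $S$
be the set of $(j+1)$-cells which meet $U$. By Lemma~\ref{leint} and H\"older's
inequality, the norm of the term at scale $j+1$ is at most
$$
2^{|U|_j}\prod_{X'}\|K(X')\|_j\ \Big\|\prod_Y\frac{V(Y)^{k_Y}}{k_Y!}\Big\|_{j,r_j}.
$$
For large $L$ and $A$, \eqref{geom} shows that every $j$-polymer $X'$ satisfies
$$
2^{|X'|_j}A_1^{3^d|X'|_{j+1}}\leq C_*A^{|X'|_j}.
$$
The product of the left sides over all factors is at least $2^{|U|_j}A_1^{|S|}$.
Give each factor the additional weight $s=1/(C_*\tn K_j)$.

By \eqref{taylor} and \eqref{Pi}, the $V(Y)$ satisfy the hypothesis of
Lemma~\ref{lemayer}, with $\sum_{Y:B\in\bar Y}\epsilon_Y\leq C\tn K_j$ for each
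$j$-cell $B$. All factors lie in a region made of at most $CL^d|S|$ such cells. If
the constant in $s$ is large, the weighted sums over the factors $K$ and over the
factors $V$ are therefore at most ${\rm e}^{|S|}$ each. By Lemma~\ref{lecount}, the
terms of degree at least two have total norm at most $s^{-2}\leq C_*\tn K_j^2$.

{\em Polymers which are not small.} If $|X|_j\geq2$, then $|X|_{j+1}\leq|X|_j/2$ by
\eqref{geom}. Lemma~\ref{leint} gives
$$
A^{|X|_{j+1}}\|\bbE_jK(X)\|_{j+1}\leq\frac4A\,A^{|X|_j}\|K(X)\|_j .
$$
A cube of side $L_{j+1}$ consists of $L^d$ cubes of side $L_j$. So these terms
contribute at most $4L^dA^{-1}\tn K_j$.

{\em Small polymers.} Normalize $\|K(X)\|_j=1$ and put $K'=K(X)-\Loc K(X)$. By
\eqref{taylor}, $\|K'\|_j\leq C$. We have to evaluate $K'$ at $\eta=\omega+f$, where
$\omega=\omega_{j+1}+\zeta_j$ and $\|f\|_{j+1}\leq1$.

By Anderson's inequality and \eqref{fernique}, the event
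$\|\omega\|_{j,X}>\varrho/L$ has probability at most $2\exp(-H_j^2/C_*)$. By
H\"older's inequality, \eqref{shift} and \eqref{fermi}, its contribution to
$\|\bbE_jK'\|_{j+1}$ is at most
$C\exp\{-H_j^2/(C_*r_j)\}\leq C\exp(-H^2/C_*)$.

On the complementary event we have $\|\eta\|_{j,X}\leq2\varrho$. By \eqref{taylor}
and \eqref{fermi}, the terms of degree at least three contribute at most
$C\varrho^3$. What remains of $K'$ is the average over $x\in X$ of
$K^{(2)}-K^{(2)}\circ P_x$. Multiplying $f-P_xf$ by a cutoff at scale $L_j$, we get
$$
\|f-P_xf\|_{j,X}\leq C\varrho L^{-1}\|f\|_{j+1}.
$$
Hence $\|\eta-P_x\eta\|_{j,X}\leq C\varrho/L$. Dually,
$\|u-P_x^*u\|_{j+1}^*\leq C\varrho L^{-1}\|u\|_j^*$ for $u$ supported in $X$. The
quadratic terms thus have norm $|\cdot|_{j+1}$ at most $C\varrho^2/L$. By
\eqref{gram}, the Grassmann convolution adds to them a constant of size at most
$C_*/H^2$. For large $H$ we conclude that
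$\|\bbE_jK'\|_{j+1}\leq C(\varrho^3+\varrho^2/L)$. Since $d\geq2$, the small
polymers contribute at most
$$
CL^d(\varrho^3+\varrho^2/L)\tn K_j\leq CL^{-1/4}\tn K_j .
$$

{\em The coupling.} The activity $\bbE_j[\Pi K]-[\Pi K]$ is a constant of size at
most $C\ell_j^{-d}|\Pi K|$ on each singleton. By \eqref{Pi} its norm at scale $j+1$
is at most $C_*H^{-2}\tn K_j$.

Altogether,
$$
\tn{\cR_{j+1}(K)}_{j+1}\leq
\big(CL^{-1/4}+4L^dA^{-1}+C_*H^{-2}+C_*\epsilon\big)\tn K_j .
$$
The bracket is at most $\gamma$ when the parameters are chosen in the stated order.
\end{proof}

\subsection{Choice of the coupling}
\begin{Pro}\label{protune}
For every $|\bv|\leq\rho_0$ there is $q$, with $|q|\leq\epsilon/(2C_1AH^2)$, such
that the activities $K_0$ and $K_{j+1}=K_j^+$ on $\bbZ^d$ satisfy
$\tn{K_j}_j\leq\epsilon2^{-j}$ for all $j$.
\end{Pro}

\begin{proof}
Let $\mathcal Q$ be the set of sequences of couplings $(q_j)_{j\geq0}$ with
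$|q_j|\leq\epsilon2^{-j}/(2C_1AH_j^2)$. It is convex, and compact in the product
topology. Given such a sequence, use $q=q_0$ in the covariances and in $K_0$, and
define
$$
K_j=[q_j]+\cR_j,\qquad\cR_j=\cR_j(K_{j-1})\quad(j\geq1).
$$
By induction, \eqref{Pi} and Propositions~\ref{profirst} and~\ref{prostep} give
$\tn{\cR_j}_j\leq2\gamma\epsilon2^{-j}$ and $\tn{K_j}_j\leq\epsilon2^{-j}$. By
\eqref{Pi} and the value of $\gamma$, the map
$$
(q_j)_{j\geq0}\mapsto(q_{j+1}-\Pi\cR_j)_{j\geq0}
$$
sends $\mathcal Q$ into itself. Each of its coordinates involves finitely many $q_k$
and finitely many polymers. So it is continuous, by the remark after
Lemma~\ref{leint}. The Schauder--Tychonoff theorem provides a fixed point. There
$q_{j+1}=q_j+\Pi\cR_j=\Pi K_j$, which means that $K_{j+1}=K_j^+$.
\end{proof}

We need no regularity of $q$ as a function of $z$, since $Z_N$ is entire in any case.

\subsection{Proof of Theorem~\ref{thmA}}
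Fix $z$ so small that $|\bv|\leq\rho_0$. Take $q$ and $K_j$ from
Proposition~\ref{protune}, and put $E_j=E(K_j)$. For large $N$, let $J$ be the
largest index with $L_J\leq N/10$.

Run the recursion $K\mapsto K^+$ on $T_N$ with the same $q$. We claim that for
$j\leq J$ the torus activity has norm at most $\epsilon2^{-j}$ and agrees with $K_j$
on sets of diameter at most $N/10$. Assume this for some $j<J$. Then $E$ and $\Pi$
take the same values as on $\bbZ^d$, because they involve only small polymers.
Proposition~\ref{prostep} gives the bound on the norm at scale $j+1$. Formula
\eqref{Kplus} gives the agreement, since periodization does not alter $\bbE_j$ on
such sets. This proves the claim.

The torus is covered by $CL^d$ cubes of side $L_J$. By Lemma~\ref{leint}, the last
torus activity $K$ therefore satisfies
$$
|(\bbE_{\geq J}\cZ(K))(0)-1|\leq\exp\Big\{\sum_{X\text{ polymer}}
2^{|X|_J}\|K(X)\|_J\Big\}-1\leq C_*\epsilon2^{-J}\leq\tfrac12 .
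$$
The fields $\zeta_j$ have zero sum, so \eqref{step} can be iterated. By \eqref{Pi}
we also have $n\sum_{j\geq J}|E_j|\leq C_*\epsilon2^{-J}$. From \eqref{rep} we
conclude that $Z_N(z)\neq0$ and
\begin{equation}\label{logZ}
\log|Z_N(z)|=n\sum_{j\geq0}\re E_j+\sum_{p\neq0}\mathfrak f(p)+O(2^{-J}).
\end{equation}
Here $p$ runs over the momenta $\frac\pi N\bbZ^d\cap[-\pi,\pi)^d$, and
$$
\mathfrak f(p)=\frac12\log\left|\frac{\det(1+\cC^{\rm f}(p)q^{\rm f})}
{\det(1+\cC^{\rm b}(p)q^{\rm b})}\right| .
$$
The derivatives of $\mathfrak f$ of order $k$ are $O(|p|^{-k})$, uniformly in $z$.
As $N\to\infty$, the function $\mathfrak f(\cdot/N)$ converges with all its
derivatives away from the origin.

Let $\chi$ be smooth, supported in the unit ball and equal to $1$ near $0$.
Poisson's formula gives
$$
\sum_{p\neq0}\mathfrak f(p)=\pi^{-d}\sum_{y\in\bbZ^d}\int_{[-\pi N,\pi N]^d}
\mathfrak f(p/N)\big(1-\chi(p)\big){\rm e}^{2i(p,y)}\,dp .
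$$
The term $y=0$ is $n(2\pi)^{-d}\int\mathfrak f-\pi^{-d}\int\mathfrak f(p/N)\chi(p)\,dp$.
In the other terms we integrate by parts $2d$ times, after which the integrand is
$O(|y|^{-2d}(1+|p|)^{-2d})$. By dominated convergence,
$\sum_{p\neq0}\mathfrak f(p)-n(2\pi)^{-d}\int\mathfrak f$ is bounded and has a limit.

We have shown that, on a ball depending only on $c$ and $d$, $Z_N$ has no zeros and
there is a function $\Lambda_0$ such that $\log|Z_N|-n\Lambda_0$ is uniformly bounded
and converges pointwise. The finitely many remaining values of $N$ are covered by
shrinking the ball.

Take the branch of $\log Z_N$ which vanishes at $0$. By the Borel--Carath\'eodory
inequality, $n^{-1}\log Z_N$ converges locally uniformly to a holomorphic $\Lambda$
with real part $\Lambda_0$. The functions $\Psi_N=\log Z_N-n\Lambda$ vanish at $0$
and have bounded, convergent real parts. On a smaller ball they are therefore
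bounded by $C|z|$ and converge uniformly. Finally
$\nabla\Lambda(0)=\lim_N(\bbE_\mu D_N-D)=0$ by \cite{CI}, so that
$|\Lambda(z)|\leq C|z|^2$. \qed

\section{Tail probabilities of $D_N$}\label{sec_tail}
Fix $M\neq0$ and two points $a_1<a_2$ in the support of $\mu_0$. Constants may now
depend on $M$ and $\mu_0$, and $p>2$ is the exponent in (F3). Let
$$
F(\xi)=n\tr M(D_N(\xi)-D).
$$
For a bond $e$ of $T_N$, let $g(e)\in\bbR^d$ have the components
$(e_k+\psi_{N,e_k})(e)$, $k=1,\dots,d$. Put $h(e,e')=2(g(e),Mg(e'))$. Then
\begin{equation}\label{gh}
n\tr MD_N=\sum_e\xi(e)h(e,e),\qquad\sum_e|g(e)|^p\leq Cn ,
\end{equation}
the second bound by (F3). If $g'$ corresponds to another environment $\xi'$, the
corrector equation gives
\begin{equation}\label{resolvent}
\begin{gathered}
g'=g-\Gamma_{\xi'}(\xi'-\xi)g,\qquad
\Gamma_{\xi'}=\Gamma_\xi-\Gamma_{\xi'}(\xi'-\xi)\Gamma_\xi,\\
F(\xi')-F(\xi)=2\sum_e(\xi'-\xi)(e)\,(g'(e),Mg(e)).
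\end{gathered}
\end{equation}
In particular, with $\partial_e=\partial/\partial\xi(e)$,
\begin{equation}\label{deriv}
\partial_eF=h(e,e),\qquad\partial_e\partial_{e'}F=-2\,\Gamma_\xi(e,e')\,h(e,e').
\end{equation}

\subsection{Local modifications of the environment}
Call a cube $B$ of side $r\leq N$ \emph{$K$-regular} for $\xi$ if
$$
\sum_{e\in B}|g(e)|^p\leq Kr^d,\qquad\sum_{e,e'\in B}h(e,e')^2\geq r^{2d}/K .
$$

\begin{Le}\label{lelocal}
Fix $K$ and a compact set $\mathcal K\subset\bbR\setminus\{0\}$. For every large $r$
there is $\kappa>0$, independent of $N$ and $\xi$, with the following property. If
$B$ is a $K$-regular cube of side $r$, $|s|\leq1$ and $\tau\in\mathcal K$, then
$$
\big|\bbE_B\,{\rm e}^{(s+i\tau)F}\big|\leq(1-\kappa)\,\bbE_B\,{\rm e}^{sF}.
$$
Here $\bbE_B$ denotes the $\mu$-average over the rates in $B$.
\end{Le}

\begin{proof}
By \eqref{resolvent} and (F3), a change of the rates in $B$ acts on $g|_B$ through
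an operator which, together with its inverse, is bounded on $\ell^2(B)$ and
$\ell^p(B)$. So $B$ stays $CK$-regular under any such change. Set all the rates in
$B$ equal to $a_1$.

We claim that for large $r$ there are $e,e'\in B$ with
\begin{equation}\label{pair}
|g(e)|+|g(e')|\leq K',\qquad|h(e,e')|\geq1/K',\qquad
1/K'\leq r^d|\Gamma_\xi(e,e')|\leq K',
\end{equation}
where $K'$ does not depend on $r$, $N$ or $\xi$. It suffices to show that every
sequence of such cubes with $r\to\infty$ has a subsequence along which \eqref{pair}
holds for some $K'$.

Rescale $B$ to the unit cube. The functions $g(\cdot,i)$ are discrete harmonic away
from the boundary and bounded in $L^p$. Along a subsequence they converge locally
uniformly, and hence in $L^2$ because $p>2$. So for some $i,k$ the functions
$h((x,i),(y,k))$ have a continuous limit which is not identically zero.

Now let $\Gamma$ be the projection on $\bbZ^d$. On $B\times B$ the kernel
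$\Gamma_\xi-a_1^{-1}\Gamma$ has bounded operator norm, and it is discrete harmonic
in each variable away from the boundary. Evaluation of a harmonic function at
distance of order $r$ from the boundary has $\ell^2$ norm $O(r^{-d/2})$. The kernel
is therefore locally $O(r^{-d})$. After multiplication by $r^d$ it converges, along
a further subsequence, to a harmonic function of $(x,y)$.

By the asymptotics of the lattice Green function \cite[Chapter 4]{LL}, the rescaled
kernel $r^d\Gamma((x,i),(y,k))$ converges for $x\neq y$ to a non-zero multiple of
$$
|x-y|^{-d}\Big(\delta_{ik}-d\,\frac{(x-y)_i(x-y)_k}{|x-y|^2}\Big).
$$
Since $d\geq2$, this function is unbounded and the set $\{x\neq y\}$ is connected.
The limit of $r^d\Gamma_\xi$ is thus real analytic and not identically zero on that
set. It cannot vanish throughout the open set where the limit of $h$ is non-zero.
This proves \eqref{pair}.

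Let $\xi(e)$ and $\xi(e')$ vary in $[a_1,a_2]$. By \eqref{resolvent},
\begin{align*}
\partial_e\Gamma_\xi(e,e')&=-\Gamma_\xi(e,e)\Gamma_\xi(e,e'),\\
\partial_eh(e,e')&=-\Gamma_\xi(e,e)h(e,e')-\Gamma_\xi(e,e')h(e,e),
\end{align*}
and similarly for $\partial_{e'}$. So $\Gamma_\xi(e,e')$ and $h(e,e')$ keep their
signs and orders of magnitude. By \eqref{deriv}, the alternating sum of $F$ over the
four corners of $[a_1,a_2]^2$ has modulus of exact order $r^{-d}$.

Take $r$ so large that $|\tau|$ times this sum has modulus at most $1$. Then, at two
of the corners, the values of ${\rm e}^{i\tau F}$ differ by an amount bounded below
in terms of $r$, $K$ and $\mathcal K$. By \eqref{deriv}, $F$ is Lipschitz in the
rates of $B$, with a constant depending only on $r$ and $K$. Neighbourhoods of the
two corners have positive probability, and the lemma follows.
\end{proof}

\begin{Pro}\label{provar}
$\sigma^2>0$.
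\end{Pro}

\begin{proof}
Let $B$ be a cube of side $r$ at the origin, and let $\bar g_i$ be the average of
$g(x,i)$ over $x\in B$. By (F2) and the ergodic theorem, $\bar g_i\to e_i$ in
probability as $N\to\infty$ and then $r\to\infty$. By Jensen's inequality,
$\sum_{e,e'\in B}h(e,e')^2\geq4r^{2d}\sum_{i,k}(\bar g_i,M\bar g_k)^2$. By
\eqref{gh} and stationarity, $\bbE_\mu|g(e)|^p\leq C$. So for some $K$, all large
$r$ and all $N\geq N(r)$, the cube $B$ is $K$-regular with probability at least
$1/2$.

Fix a large $r$, and let $\xi'$ be obtained by resampling the rates in $B$. By (F2)
and \eqref{resolvent}, $F(\xi')-F(\xi)$ converges in $L^1$ as $N\to\infty$. By
Lemma~\ref{lelocal} the limit is not almost surely zero. Hence, for some cube
$B'\supset B$, its conditional expectation given $\xi$ and $\xi'$ on $B'$ is not
almost surely zero either. It follows that the variance of $\bbE_\mu(F\,|\,\xi_{B'})$
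stays bounded away from zero. The conditional expectations for disjoint translates of
$B'$ are, after centring, orthogonal projections of $F$ onto mutually orthogonal
subspaces. Summing over them gives ${\rm Var}\,F\geq n/C$. On the other hand
${\rm Var}\,F=n\sigma^2+O(1)$ by Theorem~\ref{thmA}.
\end{proof}

\subsection{The characteristic function}
Let $\mu_s={\rm e}^{sF}\mu/Z_N(sM)$. Choose $s_0\in(0,1]$ so small that
$2s_0|M|<z_0$ and that, for $0<s\leq s_0$,
$$
\Lambda_M''(s)\geq\sigma^2/2,\qquad\tr MD+\Lambda_M'(s)\neq0 .
$$

\begin{Pro}\label{prochar}
Uniformly for $s$ in compact subsets of $(0,s_0]$ and $\tau$ in compact subsets of
$\bbR\setminus\{0\}$,
$$
\bbE_{\mu_s}{\rm e}^{i\tau F}=O(n^{-1+1/p})=o(n^{-1/2}).
$$
\end{Pro}

\begin{proof}
Constants may depend on the two compact sets. By Theorem~\ref{thmA}, under $\mu_s$
the variable $\tr MD_N$ has mean $\tr MD+\Lambda_M'(s)+O(1/n)$ and variance
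$O(1/n)$. So there is $\kappa_1>0$ such that the event
$\mathcal G=\{|\tr MD_N|\geq\kappa_1\}$ has probability $1-O(1/n)$.

Fix disjoint cubes of side $r$ which cover all but $O(rN^{d-1})$ sites. We show that
on $\mathcal G$ a positive fraction of them are $K$-regular, with $K$ independent of
$r$. Consider the first sum in \eqref{gh}. The cubes which violate the first
regularity condition, together with the uncovered sites, have volume at most $Cn/K$
for large $N$. By H\"older's inequality they contribute at most $CK^{2/p-1}n$. The
matrix $h$ has rank at most $d$, so a cube which violates the second condition
contributes at most $CK^{-1/2}r^d$. A regular cube contributes at most $CKr^d$. The
claim follows if $K$ is large. We now fix $r$ as in Lemma~\ref{lelocal}.

Let $\cA$ be the average over our cubes $B$ of the operators
$1-\bbE_{\mu_s}(\,\cdot\,|\,\xi_{B^c})$. It is symmetric in $L^2(\mu_s)$. We have
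$\cA\,{\rm e}^{i\tau F}=w\,{\rm e}^{i\tau F}$, where $w$ is the average of
$$
w_B=1-{\rm e}^{-i\tau F}\,\frac{\bbE_B\,{\rm e}^{(s+i\tau)F}}{\bbE_B\,{\rm e}^{sF}} .
$$
Always $|w_B|\leq2$ and $\re w_B\geq0$. By Lemma~\ref{lelocal},
$\re w\geq\kappa_2>0$ on $\mathcal G$. Let $\chi$ be a bounded Lipschitz function
with $\chi(w)=1/w$ for $\re w\geq\kappa_2$. Then
$$
\bbE_{\mu_s}{\rm e}^{i\tau F}
=\bbE_{\mu_s}\big(\chi(w)\,\cA\,{\rm e}^{i\tau F}\big)+O(1/n)
=\bbE_{\mu_s}\big({\rm e}^{i\tau F}\cA\chi(w)\big)+O(1/n).
$$
It remains to bound $\cA\chi(w)$. For $B\neq B'$ put
$$
m(B,B')=\sum_{e\in B,\,e'\in B'}|\Gamma_\xi(e,e')|\ \sum_{e\in B\cup B'}|g(e)|^2 .
$$
By \eqref{resolvent} and the symmetry of $\Gamma_\xi$, each of the two factors
changes at most by a bounded multiple when the rates in $B$ or in $B'$ are modified.
By \eqref{deriv}, a modification in $B'$ therefore alters the increments of $F$ in
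the rates of $B$ by at most $Cm(B,B')$. As $w_B$ is a Lipschitz function of these
increments in the supremum norm, it also changes by at most $Cm(B,B')$.

By (F3) and H\"older's inequality, $\sum_{e'}|\Gamma_\xi(e,e')|\leq Cn^{1/p}$. Also
$\sum_e|g(e)|^2\leq Cn$. Hence, for every $\xi$,
\[
|\cA\chi(w)|\leq\frac Cn+\frac C{n^2}\sum_{B\neq B'}m(B,B')\leq Cn^{-1+1/p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $t_0=\Lambda_M'(s_0)$. For $0\leq t\leq t_0$ put $s=s(t)$,
$\sigma_s^2=\Lambda_M''(s)$ and $W=F-nt$. By \eqref{modphi},
\begin{equation}\label{tilt}
\mu(F>nt)={\rm e}^{-nI(t)+\Psi_N(sM)}\,\bbE_{\mu_s}\big({\rm e}^{-sW};W>0\big).
\end{equation}
Again by \eqref{modphi}, for $|\tau|\leq\tau_0$ with a small fixed $\tau_0$,
\begin{equation}\label{cf}
\bbE_{\mu_s}{\rm e}^{i\tau W}
=\exp\big\{-n\sigma_s^2\tau^2/2+O(n|\tau|^3+|\tau|)\big\}.
\end{equation}
Esseen's smoothing inequality now shows that, under $\mu_s$, the distribution
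function of $W/(\sigma_s\sqrt n)$ is within $Cn^{-1/2}$ of the standard normal one.
The function ${\rm e}^{-sx}1_{\{x>0\}}$ has total variation at most $2$. So the
expectation in \eqref{tilt} equals $\Theta(s\sigma_s\sqrt n)+O(n^{-1/2})$. Since
$\Theta(x)$ is of order $1/(1+x)$ and $\Psi_N\to\Psi$, formula \eqref{exact} holds
with relative error $O(s)+o(1)$, uniformly in $0\leq s\leq s_0$.

It is therefore enough to prove \eqref{exact} uniformly for $s_1\leq s\leq s_0$, for
each $s_1>0$. Let $f$ be integrable with a compactly supported Fourier transform.
Apply Fourier inversion, using \eqref{cf} for $|\tau|\leq\tau_0$ and
Proposition~\ref{prochar} for the remaining $\tau$. This gives, uniformly in $s$,
$$
\sigma_s\sqrt{2\pi n}\ \bbE_{\mu_s}f(W)\longrightarrow\int f(x)\,dx .
$$
The function ${\rm e}^{-sx}1_{\{x>0\}}$ lies between two such functions whose
integrals are arbitrarily close. By monotonicity in $s$, finitely many pairs serve
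for the whole interval $[s_1,s_0]$. Hence the expectation in \eqref{tilt} equals
$$
\frac{1+o(1)}{s\sigma_s\sqrt{2\pi n}}=(1+o(1))\,\Theta(s\sigma_s\sqrt n).
$$
This proves \eqref{exact} and \eqref{BR}. \qed

\section{Appendix}
We construct the polynomials $\phi_j$ and prove Lemma~\ref{leC}. Write
$\lambda=4d\sin^2\vartheta$ with $0\leq\vartheta\leq\pi/2$. For $k\geq2$ let
$$
u_k(\lambda)=\frac{\sum_{m=1}^k\sin^2m\vartheta}{\sin^2\vartheta\,\sum_{m=1}^km^2}.
$$
This is a polynomial in $\lambda$ of degree $k-1$, with $u_k(0)=1$. For
$k\vartheta\leq1$, the difference $1-u_k$ is of order $k^2\vartheta^2$. For
$k\vartheta\geq1$, the function $u_k$ is of order $(k\vartheta)^{-2}$ and is bounded
away from $1$. Thus
$$
(1+Ck^2\lambda)^{-1}\leq u_k\leq(1+k^2\lambda/C)^{-1}.
$$
Set $\phi_j=u_{\ell_j}^{4d}$. For large $L$ these bounds give \eqref{phi} and
\begin{equation}\label{Delta}
\Delta_j\geq C^{-1}\min\{\phi_j,\ell_{j+1}^2\lambda\}.
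\end{equation}
As a trigonometric polynomial of degree at most $4d\ell$, the symbol $\phi_0$ is
reproduced by convolution with a fixed Schwartz function rescaled to width $1/\ell$.
Together with \eqref{phi}, this yields
$|\partial^\alpha\phi_0|\leq C_\alpha\ell^{|\alpha|}\phi_0$.

Write $\cC=\nabla G\nabla^*$, where $G=\phi_0/\lambda$ in the bosonic case and
$G=\sJ^{-1}\phi_0/\lambda$ in the Grassmann case. Then
$$
\cC_q-\cC=\nabla\mathfrak g\nabla^*,\qquad
\mathfrak g=\big((1+G\nabla^*q\nabla)^{-1}-1\big)G .
$$
The operator $\mathfrak g$ has the same symmetry as $G$. For small $q$ its symbol
satisfies
\begin{equation}\label{mikhlin}
|\partial^\alpha\mathfrak g(p)|\leq
C_\alpha|q|\,\phi_0\,|p|^{-2}(\ell+1/|p|)^{|\alpha|}.
\end{equation}
Let $\chi$ be smooth and even, supported in the unit ball and equal to $1$ near $0$.
For $j\geq1$ put $\mathfrak g_j=(1-\chi(\ell_jp))\mathfrak g$. Let
$\tilde{\mathfrak g}_j$ be obtained by multiplying the kernel of $\mathfrak g_j$ by
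$\chi(x/\ell_j)$, and put $\tilde{\mathfrak g}_0=0$. By \eqref{phi} and
\eqref{mikhlin},
$$
|\mathfrak g_j|\leq C|q|\ell_j^2,\qquad
|\partial^\alpha\mathfrak g_j|\leq C|q|(|p|+1/\ell_j)^{-8d-2}\quad(|\alpha|=8d).
$$
The symbol $\tilde{\mathfrak g}_j$ is the convolution of $\mathfrak g_j$ with a
Schwartz function of width $1/\ell_j$, whose integral is one and whose higher moments
vanish. Taylor's formula of order $8d$ gives
$\lambda|\tilde{\mathfrak g}_j-\mathfrak g_j|\leq C|q|\phi_j$. The same bound holds
for $\lambda|\mathfrak g-\mathfrak g_j|$, which is supported in $|p|\leq1/\ell_j$.
Hence, for all $j\geq0$,
\begin{equation}\label{tildeg}
\lambda|\mathfrak g-\tilde{\mathfrak g}_j|\leq C|q|\phi_j,\qquad
|\tilde{\mathfrak g}_j|\leq C|q|\ell_j^2 .
\end{equation}
Define $\cC_j$ as $\Gamma\Delta_j$, respectively $\Gamma\Delta_j\sJ^{-1}$, plus
$\nabla(\tilde{\mathfrak g}_{j+1}-\tilde{\mathfrak g}_j)\nabla^*$. These operators
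have the required symmetry, are continuous in $q$, and have range at most
$4d\ell_{j+1}\leq L_{j+1}$. By \eqref{tildeg} their symbols add up to $\cC_q$. The
bound in Lemma~\ref{leC} follows from \eqref{tildeg} and \eqref{Delta}. \qed

\end{document}
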